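\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\bD}{\bar{\mathrm{D}}}
\newcommand{\ha}{\hat{a}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\summn}{\sum_{(m,n)\neq(0,0)}}

\title{The $G^{4g-4}\lambda^{16}$ and $R^{4}H^{4g-4}$ Terms\\ in IIB Supergravity for All $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Supersymmetry constraints are derived, for every $g\geq2$, on the Berkovits--Vafa $R^4H^{4g-4}$ terms of the local type IIB effective action and on the $G^{4g-4}\lambda^{16}$ term evaluated on six-dimensional self-dual flux. The coefficients obey the Laplace equation of $E_{g+1/2}$ with no source terms, and $SL(2,\mathbb{Z})$ then selects the conjectured Eisenstein series. The overall constants are also obtained, using the four-graviton amplitude and the leading-order rules for one D-instanton as further input. Their growth with $g$ reproduces the action for nucleating a string in a constant three-form field.
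\end{abstract}

\section{Introduction}

The low energy expansion of type IIB string theory begins with ten-dimensional supergravity \cite{sugra} and continues with higher derivative terms, whose coefficients depend on the complex scalar $\tau=\tau_1+i\tau_2$. Duality under $SL(2,\mathbb{Z})$ makes these coefficients modular forms but does not say which ones. For a few terms supersymmetry supplies a differential equation, and the two conditions together fix the dependence on the coupling.

Green and Sethi \cite{gs} found such an equation for the sixteen-dilatino term $\lambda^{16}$ at order $\alpha'^3$, confirming the Eisenstein series $E_{3/2}$ of \cite{gg}. Sinha \cite{sinha} carried their Noether calculation to the $\hat G^4\lambda^{16}$ term at order $\alpha'^5$ and obtained $E_{5/2}$. Superamplitude methods have since given the equations through order $\alpha'^6$, where a source term appears \cite{wy,gw}. In lower dimensions, homogeneous equations have been argued to hold for an infinite family $F^{2k}\nabla^4R^4$ \cite{boss}.

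The results of \cite{gs,sinha} are the first two cases of a conjecture. Starting from the topological amplitudes of \cite{bv1,ov}, Berkovits and Vafa \cite{bv2} proposed that certain terms $R^4G^{2g-2+k}\bar G^{2g-2-k}$ at order $\alpha'^{2g+1}$ are multiplied by
\begin{equation}
f_g^{(k,-k)}=\summn\frac{\tau_2^{g+\frac12}}{(m+n\tau)^{g+\frac12+k}(m+n\bar\tau)^{g+\frac12-k}},
\label{eis}
\end{equation}
up to a constant $N_g$ which they left undetermined. In \cite{gs} this was extended to $G^{4g-4}\lambda^{16}$, with coefficient $f_g^{(2g+10,-2g-10)}$. A proof from supersymmetry was anticipated in \cite{gs,pio,sinha}, but we know of none for $g\geq3$. The difficulty is that products of lower order corrections mix with these terms. Basu and Sethi \cite{bs} studied this mixing for the contraction $(G_{\mu\nu\rho}G^{\mu\nu\rho})^k\lambda^{16}$. They found Poisson equations with sources, whose eigenvalues were not computed for general $k$.

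In this paper we derive the conjectured equations for all $g\geq2$. The couplings of \cite{bv1,bv2} are defined on three-forms which lie along six dimensions and are self-dual there. On such a field, every Lorentz scalar of degree $4g-4$ in $G$ is a multiple of $I(G)^{g-1}$, where
\begin{equation}
I(G)=G_{\mu\rho\sigma}G_{\nu}{}^{\rho\sigma}\,G^{\mu\kappa\xi}G^{\nu}{}_{\kappa\xi}.
\end{equation}
Let $h_g$ be the coefficient of $I(G)^{g-1}\lambda^{16}$, defined through the amplitude so that field redefinitions do not affect it. We show that
\begin{equation}
\nabla^2_{(-)w}\,h_g=\Big(g^2-\tfrac14-w(w-1)\Big)h_g,\qquad w=2g+10,
\label{main}
\end{equation}
and that the $4g-3$ coefficients of the Berkovits--Vafa terms obey the same equation with $w=k$. There are no sources at any order. For $g=2$ the eigenvalue is $\frac{15}{4}-182$, as in \cite{sinha}. With $SL(2,\mathbb{Z})$ and power law growth at weak coupling, the solutions are the series (\ref{eis}).

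As in \cite{gs,sinha}, the effective action means the local part of the low energy expansion, assumed to be supersymmetric order by order in $\alpha'$. Non-analytic terms from massless loops are not part of it. Equation (\ref{main}) needs no other input from string theory.

Our second result uses two further inputs, the known four-graviton amplitude and the exponentiation of discs in a D-instanton background. It is the value of every $N_g$. Take the Einstein frame lagrangian $R-\frac1{12}G_{\mu\nu\rho}\bar G^{\mu\nu\rho}+\cdots$, with $G=(dC_2-\tau\,dB)/\sqrt{\tau_2}$ and fundamental string tension $1/(2\pi\alpha'\sqrt{\tau_2})$. On self-dual flux the whole series of dilatino terms is then
\begin{equation}
\text{const}\cdot\alpha'^3\lambda^{16}\sum_{g=1}^\infty\frac{\Gamma(3g+\frac{21}{2})}{(g-1)!}\left(\frac{\alpha'^2I(G)}{2^{11}\,3^2}\right)^{g-1}f_g^{(2g+10,-2g-10)}.
\label{tower}
\end{equation}
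The common constant is fixed by the $\lambda^{16}$ term.

The method of deriving differential equations from the absence of a local supervertex is due to \cite{wy,lswy}, and the absence of poles in amplitudes which maximally violate an R-symmetry was observed in \cite{boels}. We apply these ideas to one $SO(5)$ factor of the six-dimensional R-symmetry. The terms above violate this factor maximally for every $g$, although they do not maximally violate the ten-dimensional $U(1)$. The intermediate result is a harmonicity equation. Equations of this type were found on the worldsheet in \cite{bv1}, and from harmonic superspace actions for related couplings in \cite{ahns}.

Section 2 reviews the amplitude formalism. Section 3 derives (\ref{main}), section 4 computes the constants, and section 5 gives a check and states what is left open. Two appendices contain the six-dimensional and modular formulae.

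\section{Review of six-dimensional superamplitudes}

Let all momenta lie in $\mathbb{R}^{1,5}$. The tree diagrams of the effective action are then those of its reduction on $T^4$. The two-derivative part is $(2,2)$ supergravity \cite{tanii}, with scalars $\phi^{a\ha}$ in $SO(5,5)/(SO(5)_L\times SO(5)_R)$. The labels $L$ and $R$ refer to the two chiralities of the supercharges. Both $SO(5)$ factors are symmetries of the supergravity amplitudes, and both are broken by the higher derivative terms.

We use the standard properties of tree amplitudes. They are rational, their only poles are simple factorization poles, and they obey the linear supersymmetry Ward identities. Maximal supersymmetry allows no corrections to the three-point amplitudes, so the higher derivative terms can be taken to contain at least four fluctuating fields.

A massless momentum is described by spinors $\rho^A_\beta$ and $\trho_{A\dot\beta}$, where $A=1,\dots,4$ and $\beta,\dot\beta=\pm$ are little group indices \cite{spin}. An amplitude of order $\alpha'^p$ has degree $4p+4$ in the spinors. The 256 states are the functions of Grassmann variables $\eta^\beta_I$ and $\tilde\eta^{\dot\beta}_I$, $I=1,2$. The left supercharges are
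\begin{equation}
Q^A_I=\sum_i\rho^A_{i\beta}\,\eta^\beta_{iI},\qquad \bar Q^{A}_I=\sum_i\rho^{A\beta}_i\frac{\partial}{\partial\eta^\beta_{iI}},
\end{equation}
where $i$ labels the legs. The right supercharges are built in the same way from $\trho$ and $\tilde\eta$.

Each state is the product of a left state and a right state. Either factor is a tensor multiplet, with five states of spin 0, four of spin $\frac12$ and one of spin 1. We denote the right states by $\phi^{\ha}$, $\chi$ and $M_{AB}=M_{BA}$. The product of $M$ with the left states contains the graviton and five self-dual three-forms $H^a$.

The group $SO(5)_L$ is generated by operators quadratic in $\eta$ and $\partial/\partial\eta$. It rotates the left supercharges into each other, so it acts on the solutions of the Ward identities. The left state at $\eta=0$ is polarized along a null vector $u\in\mathbb{C}^5$, which can be chosen freely. In an amplitude with $\ell$ legs, a term of degree $d_I$ in the $\eta_{iI}$ has weight
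\begin{equation}
\Big(\ell-\tfrac12(d_1+d_2),\ \tfrac12(d_1-d_2)\Big).
\label{weight}
\end{equation}
We label representations by their highest weights $(k_1,k_2)$, so that $(k,0)$ is the symmetric traceless tensor of rank $k$.

For $\ell\geq4$ and generic momenta the eight $Q^A_I$ are linearly independent. Any solution of the Ward identities is then divisible by their product $\delta^8(Q)=\delta^4(Q_1)\delta^4(Q_2)$, and has $d_1,d_2\geq4$. The only representations which can occur therefore have
\begin{equation}
k_1<\ell-4\qquad\text{or}\qquad(k_1,k_2)=(\ell-4,0).
\label{bound}
\end{equation}

We also need the soft scalar theorem (see \cite{gw,soft}). If an additional scalar $\phi^{a\ha}$ has momentum $tp_0$, then
\begin{equation}
\lim_{t\to0}\cA_{\ell+1}=\nabla_{a\ha}\cA_\ell+\sum_{i=1}^\ell\cS_{i,a\ha}\,\cA_\ell .
\label{softthm}
\end{equation}
Here $\nabla$ is the covariant derivative on the moduli space and $\cS_i$ acts on the states of leg $i$.

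To see this, note that a constant scalar is a shift of the vacuum. Diagrams in which the scalar is not emitted from an external line are smooth at $t=0$. The others replace the wave $i$ by its first order correction in the soft field. The propagator $1/(2tp_0\cdot p_i)$ in this correction multiplies a three-point amplitude which vanishes at $t=0$, because all states are massless in every vacuum. Up to a gauge transformation the corrected wave thus tends to a plane wave of the shifted vacuum. Its difference from the parallel transported wave defines $\cS_i$. We only need the fact that $\cS_i$ is computed from supergravity vertices, so that the map $\cA\mapsto\cS\cA$ commutes with $SO(5)_L$.

\section{$G^{4g-4}\lambda^{16}$ term at order $\alpha'^{2g+1}$}

Throughout this section $g\geq2$, and we write
\begin{equation}
j=2g-2,\qquad s=g+\tfrac12 .
\end{equation}

\subsection{Amplitudes without poles}

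For $\ell\geq5$, the parts of an amplitude in the representations $(\ell-4,0)$ and $(\ell-5,1)$ have no poles, at any order in $\alpha'$. There are two kinds of residue to consider. If one factor has three legs it is invariant under $SO(5)_L$. The residue then contains only the representations allowed by (\ref{bound}) for $\ell-1$ legs, and these include neither of the two. If both factors have at least four legs, with $\ell_1+\ell_2=\ell+2$, the residue has
\begin{equation}
k_1\leq(\ell_1-4)+(\ell_2-4)=\ell-6 .
\label{nosource}
\end{equation}
This inequality is what excludes source terms. A four-point amplitude has no poles at positive order in $\alpha'$, since its residues are those of supergravity.

Apart from the four-point supergravity term, the part of an amplitude with $d_1=d_2=4$ is therefore $\delta^8(Q)\cF_\ell$, where $\cF_\ell$ is a polynomial in the spinors (appendix A.1). It depends only on the right states, is symmetric in the legs, and is annihilated by the right supercharges. The $\cF_\ell$ are thus the vertices of a local supersymmetric deformation $\cF$ of one free tensor multiplet. Its bosonic fields are $\phi^{a\ha}=u^a\phi^{\ha}$ and $H^a=u^aH$, and $M$ is the bispinor of $H$.

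For a soft scalar polarized along $u$, the $\cS$ terms in (\ref{softthm}) do not contribute to these amplitudes, since they would need $k_1=\ell-3$ in $\cA_\ell$. A constant shift of $\phi^{\ha}$ hence acts on $\cF$ as
\begin{equation}
\frac{\partial}{\partial\phi^{\ha}}=u^a\nabla_{a\ha}.
\label{shift}
\end{equation}

The only polynomial Lorentz invariants of $M$ are the powers of $\det M$. The terms of $\cF$ made from undifferentiated $M$ alone are
\begin{equation}
\cF=\sum_{g\geq1}\cC_g(u)\,(\det M)^g+\cdots .
\label{defC}
\end{equation}
The $g$-th amplitude has degree $8g+8$, so it is of order $\alpha'^{2g+1}$. One of its components has four gravitons and $4g-4$ three-forms $u^aH$. Hence $\cC_g$ is a polynomial of degree $2j$ on the null cone, or equivalently a tensor in $(2j,0)$. The vertex $\delta^8(Q)(\det M)^g$ is the half superspace integral in equation (2.2) of \cite{bv2}, and $\cC_g$ is the Berkovits--Vafa coupling.

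\subsection{The harmonicity equation}

Now consider $\ell=4g+1$ legs at order $\alpha'^{2g+1}$. Give legs $1,\dots,4g$ the right state $M$, and give leg 0 the right state $\phi^{\ha}$. Let $\cA'$ be any highest weight vector of weight $(2j,1)$ in the $SO(5)_L$ module generated by this amplitude.

Since $2j=\ell-5$, $\cA'$ has no poles. By (\ref{weight}) it has $d_1=6$ and $d_2=4$, so
\begin{equation}
\cA'=\delta^4(Q_2)\,\cB ,
\end{equation}
where $\cB$ is a polynomial of degree $8g+4$ in the spinors and degree six in the $\eta_{i1}$. It is annihilated by $Q_1$, by $\bar Q_1$, and by the raising operator $\sum_i\partial^2/\partial\eta^+_{i1}\partial\eta^-_{i1}$.

As in \cite{pss,gs}, we examine the terms with the most fermions. Call a leg fermionic in a term of $\cB$ if the term is linear in its $\eta_{i1}$. The right states require $8g$ spinors, and each fermionic leg requires one more. No term can therefore have more than four fermionic legs.

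For a set $S$ of four legs and a further leg $l$, let $B(S;l)$ be the coefficient of $\eta^+_{l1}\eta^-_{l1}\prod_{i\in S}\eta^+_{i1}$. Put $v_i=\rho_{i+}$, and let $T=\{i_1<\dots<i_5\}$ be a set of five legs. Take the coefficient of $\eta^+_{l1}\eta^-_{l1}\prod_{i\in T}\eta^+_{i1}$ in $Q_1\cB=0$, for $l\notin T$, and that of $\prod_{i\in T}\eta^+_{i1}$ in $\bar Q_1\cB=0$. As there are no terms with six fermionic legs, these give
\begin{equation}
\sum_{r=1}^5(-1)^r\,v_{i_r}B(T\setminus i_r;\,l)=0,\qquad
\sum_{r=1}^5(-1)^r\,v_{i_r}B(T\setminus i_r;\,i_r)=0 .
\label{ward}
\end{equation}

Let $\langle S\rangle$ be the determinant of the four $v_i$ with $i\in S$. Five generic vectors in $\mathbb{C}^4$ obey just one linear relation, namely $\sum_r(-1)^rv_{i_r}\langle T\setminus i_r\rangle=0$. The first equation in (\ref{ward}) therefore says that $B(S;l)/\langle S\rangle$ does not depend on $S$. The second then says that it does not depend on $l$. Calling the common value $b$, the raising operator gives
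\begin{equation}
0=\sum_{l\notin S}B(S;l)=(\ell-4)\,b\,\langle S\rangle .
\end{equation}
We conclude that
\begin{equation}
B(S;l)=0\quad\text{for all }S\text{ and }l.
\label{vanish}
\end{equation}

This restricts the derivative of $\cC_g$. At fixed $\ha$, $\nabla_{a\ha}\cC_g$ lies in
\begin{equation}
(1,0)\otimes(2j,0)=(2j+1,0)\oplus(2j-1,0)\oplus(2j,1).
\label{product}
\end{equation}
Suppose that its last component were non-zero. Choose an element of the enveloping algebra of $SO(5)_L$ which projects onto $(2j,1)$, takes values in the highest weight space, and does not annihilate this component. Apply it to (\ref{softthm}) with leg 0 soft.

The left side becomes the limit of some $\cA'$. On the right the $\cS$ terms drop out, because by (\ref{bound}) an amplitude with $4g$ legs contains no $(2j,1)$. Now take the terms containing $\eta^+_{01}\eta^-_{01}$. In them the other legs have weight $(2j,0)$, which by (\ref{bound}) occurs only in the representation $(2j,0)$. So only $\nabla\cC_g$ contributes. A highest weight vector in a tensor product always has a non-zero component along the highest weight vector of the second factor. The result is thus a non-zero multiple of $\eta^+_{01}\eta^-_{01}\,\delta^8(Q)(\det M)^g$, which contradicts (\ref{vanish}).

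Only the first two components in (\ref{product}) are present. On the null cone they have the forms $\partial P/\partial u^a$ and $u_aP'$, for polynomials $P$ and $P'$. Since $u\cdot du=0$ there, we obtain
\begin{equation}
d_u\Big(\nabla_{a\ha}\cC_g(u)\,du^a\Big)=0\qquad\text{on }u^2=0 .
\label{harm}
\end{equation}
This is the harmonicity equation. It holds for all 25 moduli, including the dilaton and the Ramond--Ramond scalars.

\subsection{The equations in ten dimensions}

A string charge in six dimensions is a vector $q$ of $SO(5,5)$, with projections that obey
\begin{equation}
\nabla_{a\ha}\,q_{Lb}=\delta_{ab}\,q_{R\ha},\qquad\nabla_{a\ha}\,q_{R\hat b}=\delta_{\ha\hat b}\,q_{La}.
\label{charges}
\end{equation}
The ten-dimensional $(m,n)$ strings have charges $q=mq_1+nq_2$, which span a null plane. We normalize them by
\begin{equation}
q_L^2=q_R^2=|Z|^2,\qquad Z=mZ_1+nZ_2=\frac{4}{\alpha'}\,\frac{m+n\tau}{\sqrt{\tau_2}},
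\end{equation}
so that $|Z|$ is $8\pi$ times the tension. The six-dimensional Newton constant is held fixed. The value of $\alpha'$ then measures the volume of the torus and is one of the moduli.

The 22 moduli other than $\tau$ and $\alpha'$ are removed by $SL(4,\mathbb{R})$ transformations of the internal coordinates and by constant shifts of $B$, $C_2$ and $C_4$. These are symmetries of the reduced action to all orders, and they leave $q_1$ and $q_2$ fixed. The rotations of the internal space, which preserve a vacuum, act as $SO(3)$ on the components of $u$ orthogonal to $q_{1L}$ and $q_{2L}$. Since $u^2=0$, it follows that $\cC_g$ depends only on
\begin{equation}
\gamma_{rt}=q_{rL}\cdot q_{tL}=Z_{(r}\bar Z_{t)},\qquad z_r=u\cdot q_{rL},\qquad r,t=1,2,
\end{equation}
and has the form $\cC_g=C^{r_1\dots r_{2j}}(\gamma)\,z_{r_1}\cdots z_{r_{2j}}$. It is proportional to $\alpha'^{2s}$ at fixed $u$, so $C$ is homogeneous of degree $-(s+j)$ in $\gamma$.

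From (\ref{charges}), on the null cone,
\begin{equation}
\nabla_{a\ha}\cC_g\,du^a=2\,q_{rR\ha}\,\frac{\partial\cC_g}{\partial\gamma_{rt}}\,dz_t .
\end{equation}
The two vectors $q_{rR}$ are linearly independent, and the two $z_t$ are independent functions on the cone. Equation (\ref{harm}) therefore says that
\begin{equation}
U^{rt\,r_1\dots r_{2j}}=\frac{\partial C^{r_1\dots r_{2j}}}{\partial\gamma_{rt}}\quad\text{is totally symmetric.}
\label{sym}
\end{equation}

For $|k|\leq j$, let $C_k$ be the contraction of $C$ with $j+k$ copies of $\bar Z_r$ and $j-k$ copies of $Z_r$. It has modular weight $(k,-k)$, and up to a numerical factor it is the coefficient of $R^4G^{j+k}\bar G^{j-k}$. Define $U_k$ in the same way, with one more copy of each. By (\ref{sym}) the order of the contractions does not matter, and homogeneity gives
\begin{equation}
U_k=-(s+j)\,C_k,\qquad|k|\leq j.
\end{equation}
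The modular derivative of appendix B acts as $\rD Z=-\frac12\bar Z$ and $\rD\bar Z=0$, so $\rD\gamma_{rt}=-\frac12\bar Z_r\bar Z_t$. For $k<j$ this gives
\begin{equation}
\rD\,C_k=-\tfrac12U_{k+1}-\tfrac12(j-k)\,C_{k+1}=\tfrac12(s+k)\,C_{k+1}.
\label{up}
\end{equation}
Exchanging $Z$ and $\bar Z$ gives, for $k>-j$,
\begin{equation}
\bD\,C_k=\tfrac12(s-k)\,C_{k-1}.
\label{down}
\end{equation}
Combining the two, and using (\ref{casimir}) when $k=-j$, we find
\begin{equation}
\nabla^2_{(-)k}\,C_k=\big(s(s-1)-k(k-1)\big)C_k,\qquad s(s-1)=g^2-\tfrac14 .
\label{laplace}
\end{equation}

If $C_0$ is modular invariant and grows at most as a power of $\tau_2$, it is a multiple of $f_g^{(0,0)}$ (appendix B). Equations (\ref{up}) and (\ref{down}) then give all the $C_k$:
\begin{equation}
C_k=N_g\Big(\frac{\alpha'}{4}\Big)^{2g+1}f_g^{(k,-k)},\qquad
\cC_g(u)=N_g\summn\frac{(u\cdot q_L)^{4g-4}}{|Z|^{6g-3}} .
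\label{BV}
\end{equation}
These are the ten-dimensional couplings conjectured in \cite{bv2}.

\subsection{The dilatino term}

Let $e$ and $\hat e$ be the null vectors in the planes of the $q_{rL}$ and the $q_{rR}$ for which $e\cdot q_L=\hat e\cdot q_R=\bar Z$. Use them to define the states at $\eta=0$ and $\tilde\eta=0$. Then $\cC_g(e)=C_j$, and (\ref{charges}) gives $e^a\hat e^{\ha}\nabla_{a\ha}=-4\rD$.

The ten-dimensional $U(1)$ rotates both planes. The scalar $\phi$ at $\eta=\tilde\eta=0$ has charge 2 and is the fluctuation of $\tau$. The dilatino has charge $\frac32$. Eight of its components are the states linear in $\eta$, and the other eight are the states linear in $\tilde\eta$, which we now call $\chi$. The field $e^aH$ is the self-dual part of $G$.

Let $L(\phi,\chi,M)$ collect the terms of $\cF$ at order $\alpha'^{2g+1}$ which contain only these fields, undifferentiated. By (\ref{shift}),
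\begin{equation}
L(\phi,0,M)=F(\phi)(\det M)^g,\qquad F^{(r)}(0)=(-4\rD)^rC_j .
\end{equation}
The Ward identity of the eight right supercharges $\sum_i\trho_i\tilde\eta_i$ closes on these terms. They have the minimal degree for their spins, so the identity holds without the use of momentum conservation (appendix A.1). It states that $L$ is invariant under
\begin{equation}
\delta\phi=\epsilon\chi,\qquad\delta\chi=M\epsilon,\qquad\delta M=0 .
\label{susy}
\end{equation}
For invertible $M$ these transformations can set $\chi$ to zero. Hence
\begin{equation}
L=F\big(\phi-\tfrac12\chi M^{-1}\chi\big)(\det M)^g .
\end{equation}
Since $(\chi M^{-1}\chi)^4$ is a non-zero multiple of $\chi^8/\det M$, $L$ contains $F^{(12)}(0)\,\phi^8\chi^8(\det M)^{g-1}$, with a numerical factor independent of $g$. Taking one $\eta$ from $\delta^8(Q)$ for each of the eight $\phi$ legs turns them into the remaining components of $\lambda$. The amplitude of sixteen dilatini and $4g-4$ self-dual $G$'s is thus the vertex of
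\begin{equation}
\text{const}\cdot\big(\rD^{12}C_j\big)\,(\det M)^{g-1}\lambda^{16},
\label{dilatino}
\end{equation}
with the same constant for all $g$, including $g=1$. By appendix A.3, $\det M=I(G)/6144$ for these fields.

We define $h_g$ as the coefficient of $I(G)^{g-1}\lambda^{16}$ in (\ref{dilatino}). No supergravity vertex can join two or more of the external legs. Their total $U(1)$ charge exceeds 2, except for $G_{\mu\nu\rho}G^{\mu\nu\rho}$, which vanishes. So $h_g$ is the coefficient in the action plus any contributions from diagrams with several higher derivative vertices. Such diagrams are absent at $g=2$. At higher orders they compensate for redefinitions such as $\delta\tau\propto\alpha'^6I(G)^3$.

The operator $\nabla^2_{(-)w}+w(w-1)$ commutes with $\rD$. Applying $\rD^{12}$ to (\ref{laplace}) at $k=j$ therefore proves (\ref{main}). From (\ref{BV}) and (\ref{ladder}),
\begin{equation}
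\rD^{12}C_j=\frac{N_g}{2^{12}}\,\frac{\Gamma(3g+\frac{21}{2})}{\Gamma(3g-\frac32)}\Big(\frac{\alpha'}{4}\Big)^{2g+1}f_g^{(2g+10,-2g-10)} .
\label{d12}
\end{equation}
Its only perturbative terms are at tree level and at genus $g$.

\section{The overall constants}

\subsection{The constant at $g=2$}

We take as input the four-point amplitude \cite{gg,gkv}. Dropping a factor common to all the amplitudes, it is
\begin{equation}
\cF_4=\Big(\frac{1}{s_{12}s_{13}s_{14}}+\sum\frac1{|Z|^3}+\frac{\sigma_2}{2}\sum\frac1{|Z|^5}+\cdots\Big)\det M,
\label{four}
\end{equation}
where $\sigma_2=s_{12}^2+s_{13}^2+s_{14}^2$ and the sums are over $(m,n)\neq(0,0)$. Thus (\ref{BV}) also holds for $g=1$, with $N_1=1$.

The supersymmetric deformations of one free tensor multiplet are classified \cite{cdi,cdy}. Each is either an F-term with four derivatives or the integral of a local operator over all sixteen $\theta$'s. The part of $\cF$ of order $\alpha'^5$ has eight derivatives, so it is $\int d^{16}\theta\,K(\Phi^{\ha})$ for a power series $K$ in the five scalar superfields. In appendix A.2 we show that
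\begin{equation}
\int d^{16}\theta\,K=2\sigma_2\,\Delta^2K\,\det M+\Delta^4K\,(\det M)^2+\cdots,
\label{Dterm}
\end{equation}
where $\Delta=\partial^2/\partial\phi^{\ha}\partial\phi^{\ha}$. Comparison with (\ref{four}) gives $\Delta^2K=\frac14\sum|Z|^{-5}$.

By (\ref{shift}) and (\ref{charges}), $\partial/\partial\phi^{\ha}$ annihilates $u\cdot q_L$, and
\begin{equation}
\Delta|Z|^{-\nu}=\nu(\nu-3)\,(u\cdot q_L)^2\,|Z|^{-\nu-2}.
\end{equation}
Using this for $\nu=5$ and $\nu=7$, we find
\begin{equation}
\cC_2=\Delta^4K=\frac{10\cdot28}{4}\sum\frac{(u\cdot q_L)^4}{|Z|^9},\qquad N_2=70 .
\label{N2}
\end{equation}
This has the form (\ref{BV}), although the harmonicity equation was not used to obtain it.

\subsection{The constants for all $g$}

We now assume the usual rules for one D-instanton \cite{pol,gg}. Its contribution to any amplitude is a fixed measure times the integral of $e^{2\pi i\tau+W}$ over the position and the sixteen fermionic zero modes. Here $W=\tau_2W_0+W_1+\cdots$ is the sum of connected worldsheets with boundaries and closed string insertions, in string frame, and $W_0$ is the disc. The low energy expansion of $W$ is local, apart from poles due to massless exchange.

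Choose the polarizations as in section 3.4. The eight left zero modes produce $\delta^8(Q)$, so $\cF$ is obtained from $W$ at $\eta=0$. There $W$ has no poles. A pole would require a bulk amplitude with all legs but one at $\eta=0$. This vanishes by $SO(5)_L$ invariance for three legs, and by (\ref{bound}) for more.

We may therefore take $M$ constant. The eight right zero modes $\tilde\theta$ act by (\ref{susy}), and
\begin{equation}
\sum_g\cC_g(e)(\det M)^g\Big|_{\text{one instanton}}\ \propto\ e^{W(M,0)}\int d^8\tilde\theta\;e^{W(M,\tilde\theta)-W(M,0)} .
\end{equation}
Consider the highest power of $\tau_2$ at each order in $\alpha'$, in string frame. At most four factors come down from the second exponential, since each contains at least two $\tilde\theta$'s. By locality they carry no negative powers of $\alpha'$. The function $W(M,0)$ is a series in $\alpha'^2\det M$, so at relative order $\alpha'^{2g-2}$ at most $g-1$ factors come from the first exponential.

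The highest power thus comes from $g+3$ discs. Four are the discs which give the $g=1$ term. Each of the others is the same disc with four insertions of $M$, equal to $c\,\tau_2\alpha'^2\det M$ for some number $c$. Passing to Einstein frame multiplies $\det M$ by $\tau_2$. The ratio of the one-instanton terms is therefore
\begin{equation}
\frac{\cC_g(e)}{\cC_1}=\frac{(c\,\alpha'^2\tau_2^2)^{g-1}}{(g-1)!}+O(\tau_2^{2g-3}).
\end{equation}
By (\ref{BV}) and (\ref{inst}), the leading term of the same ratio is
\begin{equation}
N_g\,\frac{\Gamma(\frac32)}{\Gamma(3g-\frac32)}\,(\pi^3\alpha'^2\tau_2^2)^{g-1}.
\end{equation}
The powers of $\tau_2$ agree. The case $g=2$ and (\ref{N2}) give $c=16\pi^3/3$, and so
\begin{equation}
N_g=\frac{\Gamma(3g-\frac32)}{\Gamma(\frac32)\,(g-1)!}\Big(\frac{16}{3}\Big)^{g-1}=\frac{(6g-5)!!}{(g-1)!}\Big(\frac23\Big)^{g-1}.
\label{Ng}
\end{equation}
In particular none of the couplings vanishes. Substituting in (\ref{d12}) and (\ref{dilatino}) gives (\ref{tower}).

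\section{Discussion}

The Laplace equation found in \cite{sinha} at order $\alpha'^5$ has a counterpart at every order $\alpha'^{2g+1}$, and its solutions are the Eisenstein series conjectured in \cite{bv2,gs}. The mixing with lower orders, which obstructs the Noether method, is excluded by the inequality (\ref{nosource}).

There is an independent check of the constants. Berkovits and Vafa suggested that the sum over $g$ should describe the creation of strings by a constant three-form field \cite{bv2}. Keep one charge $(m,n)$ in (\ref{BV}), of tension $T=|Z|/8\pi$, and choose $u\cdot q_L=|Z|$. Take $H_{012}=H_{345}=h$, so that $I(H)=24h^4$ and $\det M=h^4/16$. Up to powers of $k$, equation (\ref{Ng}) gives $N_{k+1}\sim36^k(2k)!$. The terms of (\ref{defC}) therefore grow as
\begin{equation}
\frac{(2k)!}{S^{2k}},\qquad S=\frac{2|Z|}{3h^2}=\frac{16\pi T}{3h^2}.
\end{equation}
Such growth signals an effect of size $e^{-S}$. A spherical Euclidean worldsheet of radius $r$ in this field has action $4\pi Tr^2-\frac{4\pi}{3}Thr^3$. It is stationary at $r=2/h$, where it equals $16\pi T/3h^2$. This agreement was not used in section 4, and it tests both the factorial and the number $16/3$ in (\ref{Ng}).

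The argument does not constrain contractions which vanish on self-dual flux. These include $(G_{\mu\nu\rho}G^{\mu\nu\rho})^k$, the one treated explicitly in \cite{sinha,bs}, so there is no conflict with the sources found in \cite{bs}. It also does not cover the $\lambda^{16}$ terms containing $\bar G$ or $F_5$, which do not saturate (\ref{bound}). Equation (\ref{harm}) holds for any local six-dimensional action with $(2,2)$ supersymmetry. It therefore applies to the conjectures on tori in \cite{bv2,op}, but we have not studied the uniqueness of its automorphic solutions there.

\appendix

\section{Relevant formulae in six dimensions}

\subsection{Polynomial amplitudes}

The spinors of one particle obey $\rho^A_\beta\trho_{A\dot\beta}=0$ and $\rho_+\wedge\rho_-=*(\trho_+\wedge\trho_-)$, where the two sides are the momentum $p$. These ten quadrics define the cone $Y$ of pure spinors of $SO(10)$. It has dimension 11 and is Cohen--Macaulay \cite{ram}. Over $p\neq0$ it is a principal bundle for the complex little group, and the locus $p=0$ has dimension 9.

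Let $X\subset Y^\ell$ be defined by momentum conservation, with $\ell\geq4$. Where exactly $k$ momenta are non-zero and they are not all parallel, the six conditions are independent, and the dimension is $11\ell-6-2(\ell-k)$. Where all momenta are parallel the dimension is at most $9\ell$. So $X$ is a complete intersection in $Y^\ell$ and is smooth outside codimension two. By Serre's criterion it is reduced and normal. This has three consequences.

First, an amplitude with no factorization poles is regular in codimension one, and hence is a polynomial in the spinors.

Second, suppose that $\delta^4(Q_I)\cB$ is a polynomial and $\cB$ is independent of the $\eta_{iI}$. The coefficient of $\eta^+_{iI}\eta^-_{iI}\eta^+_{kI}\eta^-_{kI}$ is $\pm s_{ik}\cB$. The $s_{ik}$ have no common zero in codimension one, so $\cB$ is a polynomial.

Third, by little group covariance a non-zero polynomial amplitude has degree at least twice the sum of all the left and right spins. A multiple of the total momentum has degree at least two more than this. An identity of minimal degree therefore holds without momentum conservation.

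\subsection{The superspace integral}

On one particle the sixteen right supercharges can be written as $\trho_{A+}c_J+\trho_{A-}c'_J$, with $J=1,\dots,4$ and $\{c_J,c'_K\}=\Omega_{JK}$. We take $\Omega=\varepsilon\oplus\varepsilon$, where $\varepsilon$ is the antisymmetric $2\times2$ symbol. The spinors are normalized by $\det(\trho_{i+},\trho_{i-},\trho_{k+},\trho_{k-})=\pm s_{ik}$, and $M$ by
\begin{equation}
\Phi^{\ha}=\phi^{\ha}+\dots+\tfrac12M_{AB}\,\theta^A\Gamma^{\ha}\theta^B+\cdots,\qquad\Gamma^5=\varepsilon\oplus(-\varepsilon).
\label{superfield}
\end{equation}
The two coefficients in (\ref{Dterm}) are $SO(5)_R$ invariant linear functionals of $K$, so it is enough to take $K=e^{\kappa\phi^5}$. For constant $M$ the integral is Gaussian and equals $\det(\kappa M)\det(-\kappa M)=\kappa^8(\det M)^2$. This is the second term of (\ref{Dterm}).

For the first term take four waves $M_i=\trho_{i+}\trho_{i+}$, and put $\vartheta_i=\trho_{i+}\theta$ and $\vartheta'_i=\trho_{i-}\theta$. Each wave is annihilated by its $c'$, so its superfield is
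\begin{equation}
\Phi^5_i=\tfrac12\,\vartheta_i\Gamma^5\vartheta_i\,\exp\big(\pm\tfrac12\vartheta_i\Omega\vartheta'_i\big),
\end{equation}
with a common sign that drops out. Write $\trho_{i-}=\sum_kA_{ik}\trho_{k+}$. Momentum conservation makes $A$ symmetric, and little group transformations set its diagonal to zero.

Let $\mathcal{J}=\det(\trho_{1+},\dots,\trho_{4+})$ and $t=\mathrm{diag}(t_1,\dots,t_4)$. After changing variables to the $\vartheta_i$, the vertex is the coefficient of $t_1t_2t_3t_4$ in
\begin{equation}
\mathcal{J}^4\det(A+\kappa t)\det(A-\kappa t).
\end{equation}
With $x_1=A_{12}A_{34}$, $x_2=A_{13}A_{24}$ and $x_3=A_{14}A_{23}$, this coefficient is
\begin{equation}
2\kappa^4\mathcal{J}^4\Big(\det A+\sum_ix_i^2\Big)=2\kappa^4\mathcal{J}^4\sum_{i<k}(x_i-x_k)^2=2\kappa^4\sigma_2\,\mathcal{J}^2 .
\end{equation}
The last step uses $s_{12}=\pm\mathcal{J}(x_2-x_3)$ and its permutations. The vertex of $\det M$ is $\mathcal{J}^2$, so this proves (\ref{Dterm}).

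\subsection{Normalization of the three-form}

Let $|+\rangle$ be a unit state of spin one annihilated by $c'$. Then $(c_1c_2-c_3c_4)|+\rangle/\sqrt2$ is a unit scalar state. By (\ref{superfield}), the wave $M=\trho_+\trho_+/\sqrt2$ has the same norm as the wave $\phi^5=1$.

By (\ref{charges}), the scalars are normalized like the six-dimensional dilaton, for which the string tension is proportional to $e^\phi$. The kinetic terms are then proportional to $(\partial\phi)^2+\frac1{12}H_{\mu\nu\rho}H^{\mu\nu\rho}$. A transverse two-form wave of the same norm has $B_{\mu\nu}\bar B^{\mu\nu}=4$.

Add the conjugate wave, and let $y$ be a vector with bispinor $y^{AB}$. Then
\begin{equation}
H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}y^\mu y^\nu=8(p\cdot y)^2,\qquad
\tfrac12M_{AC}M_{BD}\,y^{AB}y^{CD}=\pm2(p\cdot y)^2 .
\end{equation}
By Lorentz covariance the first quadratic form is $\pm4$ times the second for every self-dual $H$. Taking $M$ diagonal and using $y^2=\pm(y^{12}y^{34}-y^{13}y^{24}+y^{14}y^{23})$, the trace of the square of the second form is $24\det M$. Hence
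\begin{equation}
I(H)=384\det M .
\end{equation}
Finally, an $(m,n)$ string couples to
\begin{equation}
\frac4{\alpha'}(m\,dB+n\,dC_2)=\frac1{2i}\big(Z\bar G-\bar ZG\big).
\end{equation}
For $H^a=e^aH$ this must equal $(e\cdot q_L)H=\bar ZH$. So $\bar G=0$ and $H=iG/2$, and $\det M=I(G)/6144$.

\section{Modular forms}

We use the conventions of \cite{gs}. On forms of weight $(w,-w)$,
\begin{equation}
\rD=i\tau_2\frac{\partial}{\partial\tau}+\frac w2,\qquad\bD=-i\tau_2\frac{\partial}{\partial\bar\tau}-\frac w2,\qquad\nabla^2_{(-)w}=4\rD\bD .
\end{equation}
The operators $\rD$ and $\bD$ raise and lower $w$ by one. The quantity $Z$ has $w=-\frac12$ and $\bar Z$ has $w=\frac12$. The identity
\begin{equation}
4\rD\bD+w(w-1)=4\bD\rD+w(w+1)
\label{casimir}
\end{equation}
shows that $\nabla^2_{(-)w}+w(w-1)$ commutes with $\rD$ and $\bD$. With $s=g+\frac12$, the series (\ref{eis}) obey
\begin{equation}
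\rD f_g^{(k,-k)}=\tfrac12(s+k)f_g^{(k+1,-k-1)},\qquad\bD f_g^{(k,-k)}=\tfrac12(s-k)f_g^{(k-1,1-k)} .
\label{ladder}
\end{equation}

A modular invariant solution of $\nabla^2F=s(s-1)F$ with $s>1$ and power law growth is a multiple of $f_g^{(0,0)}$. Its zero mode in $\tau_1$ is a combination of $\tau_2^s$ and $\tau_2^{1-s}$, and its other modes decay exponentially. Subtracting a multiple of $f_g^{(0,0)}$ removes the term $\tau_2^s$. The remainder tends to zero at the cusp, so it vanishes by the maximum principle.

The one-instanton term of $f_g^{(0,0)}$ is
\begin{equation}
\frac{4\pi^s}{\Gamma(s)}\sqrt{\tau_2}\,K_{s-\frac12}(2\pi\tau_2)\,e^{2\pi i\tau_1}=\frac{2\pi^s}{\Gamma(s)}\,e^{2\pi i\tau}\big(1+O(\tau_2^{-1})\big).
\end{equation}
By (\ref{ladder}), that of $f_g^{(k,-k)}$ for $k\geq0$ is
\begin{equation}
\frac{2\pi^s(-4\pi\tau_2)^k}{\Gamma(s+k)}\,e^{2\pi i\tau}\big(1+O(\tau_2^{-1})\big).
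\label{inst}
\end{equation}

\begin{thebibliography}{99}

\bibitem{sugra} J.~H.~Schwarz, Nucl.\ Phys.\ B226 (1983) 269; P.~S.~Howe and P.~C.~West, Nucl.\ Phys.\ B238 (1984) 181.

\bibitem{gs} M.~B.~Green and S.~Sethi, \emph{Supersymmetry constraints on type IIB supergravity}, hep-th/9808061.

\bibitem{gg} M.~B.~Green and M.~Gutperle, \emph{Effects of D-instantons}, hep-th/9701093.

\bibitem{sinha} A.~Sinha, \emph{The $\hat G^4\lambda^{16}$ term in IIB supergravity}, hep-th/0207070.

\bibitem{wy} Y.~Wang and X.~Yin, \emph{Constraining higher derivative supergravity with scattering amplitudes}, arXiv:1502.03810.

\bibitem{gw} M.~B.~Green and C.~Wen, \emph{Modular forms and $SL(2,\mathbb{Z})$-covariance of type IIB superstring theory}, arXiv:1904.13394.

\bibitem{boss} G.~Bossard and V.~Verschinin, \emph{The two $\nabla^6R^4$ type invariants and their higher order generalisation}, arXiv:1503.04230.

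\bibitem{bv1} N.~Berkovits and C.~Vafa, \emph{$N=4$ topological strings}, hep-th/9407190.

\bibitem{ov} H.~Ooguri and C.~Vafa, \emph{All loop $N=2$ string amplitudes}, hep-th/9505183.

\bibitem{bv2} N.~Berkovits and C.~Vafa, \emph{Type IIB $R^4H^{4g-4}$ conjectures}, hep-th/9803145.

\bibitem{pio} B.~Pioline, \emph{A note on non-perturbative $R^4$ couplings}, hep-th/9804023.

\bibitem{bs} A.~Basu and S.~Sethi, \emph{Recursion relations from space-time supersymmetry}, arXiv:0808.1250.

\bibitem{lswy} Y.-H.~Lin, S.-H.~Shao, Y.~Wang and X.~Yin, \emph{Supersymmetry constraints and string theory on K3}, arXiv:1508.07305.

\bibitem{boels} R.~H.~Boels, \emph{Maximal R-symmetry violating amplitudes in type IIB superstring theory}, arXiv:1204.4208.

\bibitem{ahns} I.~Antoniadis, S.~Hohenegger, K.~S.~Narain and E.~Sokatchev, \emph{Harmonicity in $\mathcal{N}=4$ supersymmetry and its quantum anomaly}, arXiv:0708.0482.

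\bibitem{tanii} Y.~Tanii, \emph{$N=8$ supergravity in six dimensions}, Phys.\ Lett.\ B145 (1984) 197.

\bibitem{spin} C.~Cheung and D.~O'Connell, \emph{Amplitudes and spinor-helicity in six dimensions}, arXiv:0902.0981; T.~Dennen, Y.-t.~Huang and W.~Siegel, \emph{Supertwistor space for 6D maximal super Yang-Mills}, arXiv:0910.2688.

\bibitem{soft} C.~Cheung, A.~Helset and J.~Parra-Martinez, \emph{Geometric soft theorems}, arXiv:2111.03045.

\bibitem{pss} S.~Paban, S.~Sethi and M.~Stern, \emph{Constraints from extended supersymmetry in quantum mechanics}, hep-th/9805018.

\bibitem{gkv} M.~B.~Green, H.-h.~Kwon and P.~Vanhove, \emph{Two loops in eleven dimensions}, hep-th/9910055.

\bibitem{cdi} C.~C\'ordova, T.~T.~Dumitrescu and K.~Intriligator, \emph{Deformations of superconformal theories}, arXiv:1602.01217.

\bibitem{cdy} C.~C\'ordova, T.~T.~Dumitrescu and X.~Yin, \emph{Higher derivative terms, toroidal compactification, and Weyl anomalies in six-dimensional (2,0) theories}, arXiv:1505.03850, section 2.2.

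\bibitem{pol} J.~Polchinski, \emph{Combinatorics of boundaries in string theory}, hep-th/9407031.

\bibitem{op} N.~A.~Obers and B.~Pioline, \emph{Eisenstein series and string thresholds}, hep-th/9903113.

\bibitem{ram} A.~Ramanathan, \emph{Schubert varieties are arithmetically Cohen-Macaulay}, Invent.\ Math.\ 80 (1985) 283.

\end{thebibliography}

\end{document}
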